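# Local limit theorems for non-stationary mixing processes

Claude

*Autonomous unpublished manuscript*

## Notation

- $\hat\phi(\xi)=\int e^{-i\xi x}\phi(x)\,dx$, and likewise for measures. A Schwartz function is **band-limited** if its Fourier transform has compact support.
- $\phi^{[t]}(x)=t\sum_{m\in\mathbb Z}\phi(x+mt)$ for $t>0$, and $\phi^{[0]}=\int\phi$.
- $\|\phi\|_*=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|\phi|$.
- $\kappa$ is a fixed even band-limited probability density with $\operatorname{supp}\hat\kappa\subset[-1,1]$, and $\kappa_w(x)=w^{-1}\kappa(x/w)$.
- $C$ and $c$ are positive constants which may change from line to line.

## Preface

### Setup and aim

Let $X=(X_n)_{n\ge0}$ be a stochastic process, and let
$$S_N=\sum_{n=0}^{N-1}f_n(X_n,X_{n+1},\ldots),\qquad V_N=\sigma_N^2=\operatorname{Var}(S_N).$$
Let $\gamma_N$ be the normal density with the mean and variance of $S_N$. A **local limit theorem** (LLT) asserts that $\mathbb E\phi(z-S_N)$ is close to $\gamma_N(z)\int\phi$ for test functions $\phi$ of fixed width.

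Dolgopyat and Sarig [DS] determined when this happens for bounded functionals $f_n(X_n,X_{n+1})$ of uniformly elliptic inhomogeneous Markov chains. In their preface they call for a theory which covers general non-stationary processes under mixing conditions. This paper gives one, in the regime of local deviations. We assume no Markov property, exact or approximate, no rate of mixing, and no rate of growth of $V_N$.

### The obstructions to the local limit theorem

The obstructions found in [DS] are lattice values, bounded variance, and reducibility. We always assume that $V_N\to\infty$. Two obstructions then remain.

**(I) Periodicity.** There are $t>0$ and bounded functions $u_n(X_n,X_{n+1},\ldots)$ such that $f_n-(u_{n+1}-u_n)\in t\mathbb Z$ for all $n$. This combines the lattice and reducible cases. We show that there is then a largest such $t$. If there is no such $t$, we put $t=0$.

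**(II) Exceptional times.** There is an exponentially $\psi$-mixing sequence of zeros and ones, with $t=1$ and $V_N\sim N/4$, for which $\mathbb P(S_N=\lfloor N/2\rfloor)$ exceeds the Gaussian prediction by 40% for infinitely many $N$. So the classical form of the LLT is false for general non-stationary processes. This obstruction does not occur for Markov chains.

### What survives the obstructions

Put
$$\mathcal E_N(z)=\mathbb E\phi(z-S_N)-\gamma_N(z)\,\mathbb E\phi^{[t]}(z-S_N).$$
For $t=0$ the subtracted term is the classical one. For $t>0$ it is the Gaussian density, modulated by the law of $S_N$ modulo $t$. Under a mild locality condition on $f_n$ we prove the following.

1. **The LLT in the mean** (Theorem 4.1). Suppose $X$ is $\beta$-mixing and the central limit theorem (CLT) holds for blocks of summands. Then $\int|\mathcal E_N|\to0$. The CLT assumption is automatic for bounded $\varphi$-mixing sums. For integer-valued sums,
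$$\sum_{z\in\mathbb Z}|\mathbb P(S_N=z)-\gamma_N(z)|\to0$$
if and only if $S_N$ is asymptotically uniformly distributed modulo every integer.

2. **The LLT for long intervals** (Corollary 3.2). For bounded $\psi$-mixing sums, the pointwise LLT holds for intervals whose lengths tend to infinity, however slowly.

3. **The pointwise LLT** (Theorem 5.1). For bounded $\psi$-mixing sums, $\sigma_N\sup_z|\mathcal E_N(z)|\to0$ outside a set of times which is *transient*, meaning that $|S_N-\mathbb ES_N|\to\infty$ almost surely along it.

4. **The size of the exceptional set** (Proposition 5.2, Theorem 6.1). Suppose the variance of a block is comparable to its length. If $1\le p\le2$, the pointwise LLT holds along the times $\lfloor k^p\rfloor$, for a set of $k$ of density one. If $p>2$, it can fail at all large times of this form.

Mixing is used by deleting short gaps from the sum. A deleted gap can depend on both of its neighbours, and it moves $S_N$ by as much as the width of $\phi$. This is why mixing gives no direct access to the LLT. We delete gaps only at low frequencies, where an induction on scales absorbs the errors. All other frequencies are handled by identifying the tail $\sigma$-field of the sums. A second moment estimate then turns convergence in the mean into pointwise convergence.

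### Notes and references

**Independent summands.** Prokhorov [Pr] and Rozanov [Ro] tied the lattice LLT to uniform distribution modulo integers. Gamkrelidze [Ga] showed that this property, together with the CLT for $S_N$, does not suffice in general. Dolgopyat [Do] treated the reducible case.

**Dependent summands.** After [DS] the theory was extended to sequential expanding maps [DH], to functions of the whole path of a chain [Ha1], to chains with one-sided ellipticity [HPW], and to inhomogeneous matrix products [Ha2]. See also [MPP] for $\psi$-mixing chains and [BH] for random dynamical systems. These works use a Markov structure or transfer operators, or assume decay of characteristic functions at a rate. The expansions of Götze and Hipp [GH] require an approximate Markov property.

**The contribution of this work.** To our knowledge, statements 1–4 are the first local limit theorems for non-stationary processes in which mixing is the only assumption on the dependence. We do not treat arrays, or moderate and large deviations. We do not know whether $\varphi$-mixing suffices in statement 3.

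## 1. Additive functionals on mixing processes

*This chapter fixes the hypotheses and verifies them for bounded $\varphi$-mixing sums.*

### 1.1 The basic setup

The $X_n$ take values in standard Borel spaces, and $(\Omega,\mathbb P)$ is the path space. Let $\mathcal F_a^b=\sigma(X_n:a\le n<b)$.

Let $\beta(g)$ be the supremum over $n$ of the total variation distance between the joint law of $(X_i)_{i<n}$ and $(X_i)_{i\ge n+g}$ and the product of their laws. Put
$$\varphi(g)=\sup|\mathbb P(B|A)-\mathbb P(B)|,\qquad \psi(g)=\sup\left|\frac{\mathbb P(B|A)}{\mathbb P(B)}-1\right|,$$
where the suprema are over $n$ and over non-null $A\in\mathcal F_0^n$, $B\in\mathcal F_{n+g}^\infty$. Then $\beta\le\varphi\le\psi$. If $\beta(g)\to0$, the tail $\sigma$-field $\bigcap_n\mathcal F_n^\infty$ is trivial [Br].

An **additive functional** is a sequence of real $\mathcal F_n^\infty$-measurable variables $f_n\in L^2$. For a **block** $[a,b)$ put
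$$S_{a,b}=\sum_{a\le n<b}f_n,\qquad T_{a,b}=\mathbb E(S_{a,b}|\mathcal F_a^b),\qquad V_{a,b}=\sigma_{a,b}^2=\operatorname{Var}(S_{a,b}).$$
We put $T_{a,b}=0$ if $b\le a$. Let $\mu_{a,b}$ be the law of $S_{a,b}$, let $\gamma_{a,b}$ be the normal density with the same mean and variance, and let $Z_{a,b}=(S_{a,b}-\mathbb ES_{a,b})/\sigma_{a,b}$. The index $(0,N)$ is shortened to $N$.

From Chapter 2 on, the **standing assumptions** are:

- **(M) Mixing:** $\beta(g)\to0$.
- **(L) Locality:** for some $K$, $\|f_n-\mathbb Ef_n\|_2\le K$ and $\|S_{a,b}-T_{a,b}\|_2\le K$ for all $n$ and all blocks.
- **(G) Gaussian blocks:** $V_N\to\infty$, and $Z_{a,b}\Rightarrow N(0,1)$ along every sequence of blocks with $\sigma_{a,b}\to\infty$.

The pointwise results use a stronger assumption, which implies these three by Proposition 1.3:

- **(Ψ)** $\psi(g)\to0$, (L) holds with the $L^\infty$ norm, and $V_N\to\infty$.

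Subtracting constants from the $f_n$ only translates our statements. **In Chapters 1–5 all proofs and lemmas assume $\mathbb Ef_n=0$.**

### 1.2 Main results

**Lemma 1.1 (Decoupling).** *Assume (L). Given $a_0\le\dots\le a_k$ and $g\ge1$, put*
$$Y_j=S_{a_{j-1},a_j},\qquad T_j=T_{a_{j-1}+g,\,a_j-g},\qquad K_g=(2g+1)K.$$
*Then $\|Y_j-T_j\|\le K_g$, in the norm in which (L) holds. If $a_k-a_0\ge g$, then the joint law of*
$$(X_i)_{i<a_0},\quad T_1,\ \ldots,\ T_k,\quad (X_i)_{i\ge a_k}$$
*is within $(k+1)\beta(g)$ of the product of its marginals. If moreover $\psi(g)<1$, its density with respect to this product lies between $(1-\psi(g))^{k+1}$ and $(1+\psi(g))^{k+1}$.*

We write $(Y_j^*,T_j^*)$, $j\le k$, for independent copies of the pairs $(Y_j,T_j)$.

Since $\mathbb EZ_{a,b}^2=1$, (G) implies
$$\lim_{R\to\infty}\ \limsup_{\sigma_{a,b}\to\infty}\ \mathbb E\big[Z_{a,b}^2;\ |Z_{a,b}|>R\big]=0.\tag{UI}$$

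**Proposition 1.2.** *Assume (M), (L) and (UI).*

*(a) For $a\le m\le b$, $V_{a,b}\sim V_{a,m}+V_{m,b}$ whenever one of the two sides tends to infinity.*

*(b) For fixed $k$, a block of variance $V\to\infty$ can be cut into $k$ consecutive blocks of variances $\sim V/k$.*

*(c) If $V_N$ is unbounded, then (G) holds.*

**Proposition 1.3.** *If $\varphi(g)\to0$ and (L) holds in $L^\infty$, then (UI) holds.*

**Example 1.4.** Condition (L) holds in $L^p$ if the $f_n$ are bounded in $L^p$ and
$$\sum_k\sup_n\|f_n-\mathbb E(f_n|\mathcal F_n^{n+k})\|_p<\infty.$$
No continuity is needed. So (Ψ) covers the chains of [DS] with $V_N\to\infty$. It also covers every uniformly bounded $\psi$-mixing sequence with $V_N\to\infty$, including the $m$-dependent ones.

The standing assumptions also hold for uniformly bounded $f_n(X_n,\ldots,X_{n+r})$ if $\sum g\beta(g)<\infty$ and $V_{a,b}\ge c(b-a)-C$. In that case $\mathbb E(S_{a,b}-\mathbb ES_{a,b})^4\le C(b-a)^2$ by [Ri, Ch. 2], which gives (UI).

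### 1.3 Proofs

**Proof of Lemma 1.1.** The difference $Y_j-T_j$ consists of at most $2g$ summands and one term of the form $S_{a,b}-T_{a,b}$. The non-constant variables in the list depend on sets of indices separated by gaps of length at least $g$. Detach them one at a time. ∎

**Proof of Proposition 1.2.** (a) We may pass to subsequences. If one of $V_{a,m},V_{m,b}$ stays bounded, use the Cauchy–Schwarz inequality. Otherwise apply Lemma 1.1 with $g\to\infty$ so slowly that $g=o(\min(\sigma_{a,m},\sigma_{m,b}))$. Every limit law of $(Z_{a,m},Z_{m,b})$ is then a product. By (UI), $\mathbb E[Z_{a,m}Z_{m,b}]\to0$.

(b) When $m$ changes by one, $\sigma_{a,m}$ changes by at most $K$. So we can cut off a block of variance $\sim V/k$. Apply (a) and repeat.

(c) By (a), if $V_N$ is unbounded then it tends to infinity. Consider a limit law of $Z_{a,b}$. By (b) and Lemma 1.1, for every $k$ it is the law of $k^{-1/2}(\zeta_1+\dots+\zeta_k)$ with independent $\zeta_j$. By (UI) the $\zeta_j$ have mean zero and variance one, and their squares are uniformly integrable, uniformly in $k$. Lindeberg's theorem shows that the law is $N(0,1)$. ∎

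**Proof of Proposition 1.3.** Fix $g$ with $\varphi(g)\le1/16$, and fix a block $[a,b)$. Correlations across a gap of length $g$ are at most $2\sqrt{\varphi(g)}\le1/2$ [Br, Ch. 3]. For $a\le m\le b$ we have $S_{a,b}=T_{a,m-g}+T_{m,b}+O(K_g)$, and therefore $\sigma_{m,b}\le2\sigma_{a,b}+CK_g$.

The process $\Theta_m=T_{a,m}$ is adapted to $\mathcal F_0^m$, and $\Theta_b-\Theta_m=T_{m+g,b}+O(K_g)$. By Chebyshev's inequality and the choice of $g$, there is $\lambda=C(\sigma_{a,b}+K_g)$ such that
$$|\Theta_{m+1}-\Theta_m|\le\lambda,\qquad \mathbb P\big(|\Theta_b-\Theta_m|>\lambda\,\big|\,\mathcal F_0^m\big)\le\tfrac14 .$$
By Ottaviani's argument, after any stopping time the conditional probability that $\Theta$ moves by more than $2\lambda$ before time $b$ is at most $\frac{1/4}{3/4}=\frac13$. Iterating, $\mathbb P(|\Theta_b|>3j\lambda)\le3^{-j}$. This gives (UI). ∎

### 1.4 Notes and references

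This chapter is classical and is included for completeness. See Volný [Vo] for uniform integrability as a criterion for the CLT, and Utev [Ut] for $\varphi$-mixing arrays.

## 2. The co-range and irreducibility

*We show that the tail of the sums sees nothing beyond a residue modulo $t$.*

### 2.1 Definitions

The **co-range** $H$ is the set of $\xi\in\mathbb R$ for which there are $\mathcal F_n^\infty$-measurable variables $U_n$ of modulus one with $e^{i\xi f_n}=U_{n+1}\overline{U_n}$ almost surely, for all $n$. Equivalently,
$$e^{i\xi S_n}=U_n\overline{U_0}\quad\text{for all }n.\tag{2.1}$$
The set $H$ is a group, and $2\pi/t\in H$ exactly when obstruction (I) occurs with period $t$. Constants and almost surely convergent series are absorbed into the $U_n$. We call the functional **irreducible** if $H=\{0\}$.

On $\Omega\times\mathbb R$, with the measure $\mathbb P\times dx$, let $\mathcal G_n$ be generated by $\mathcal F_n^\infty$ and $x+S_n$. These $\sigma$-fields are $\sigma$-finite. They decrease, because $f_n$ is $\mathcal F_n^\infty$-measurable. For a bounded random variable $W$ and $\phi\in L^1(\mathbb R)$ put
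$$d_n(W,\phi)=\sup\left\{\left|\int\mathbb E[W\phi(x)h(\cdot,x)]\,dx\right|:\ h\text{ is }\mathcal G_n\text{-measurable},\ |h|\le1\right\}.$$

### 2.2 Main result

**Theorem 2.1.** *Either $H=\{0\}$, in which case we put $t=0$, or $H=\frac{2\pi}{t}\mathbb Z$ with $t>0$. In both cases*
$$\phi^{[t]}=0\quad\Longrightarrow\quad d_n(W,\phi)\to0.$$

### 2.3 Proofs

Let $\mathbb D$ be the closed unit disc. A **tail function** is a random continuous function $h$ from $\mathbb R$ to $\mathbb D$ or $\mathbb D^{\mathbb N}$ such that, for every $n$, the random function $h_n=h(\cdot-S_n)$ is $\mathcal F_n^\infty$-measurable up to null sets. We use the topology of locally uniform convergence. Two facts follow from the definition.

- A Borel operation which commutes with translations maps tail functions to tail functions.
- A translation invariant Borel functional of a tail function is almost surely constant, since it is measurable with respect to $\bigcap\mathcal F_n^\infty$.

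**Lemma 2.2.** *There is $\delta\in(0,1)$ such that every $\delta$-Lipschitz tail function $h$ with values in $\mathbb D$ satisfies $\mathbb E|h(x+\pi/\delta)-h(x)|^2\le1$ for all $x$.*

*Proof.* We may take $x=0$. Let $\Delta(y)=h(y+\pi/\delta)-h(y)$ and $\Delta_b=\Delta(\cdot-S_b)$. By martingale convergence there is $a$ such that $W=\mathbb E(\overline{\Delta(0)}|\mathcal F_0^a)$ satisfies
$$\mathbb E|\Delta(0)|^2\le|\mathbb E[W\Delta(0)]|+0.1.$$
Choose $b$ with $100/\delta\le\sigma_{a,b}\le100/\delta+K$. We have $\Delta(0)=\Delta_b(S_b)$, where $\Delta_b$ is $\mathcal F_b^\infty$-measurable, bounded by $2$, and $2\delta$-Lipschitz.

Apply Lemma 1.1 to the single block $[a,b)$. Replace $S_b$ by $T_{0,a}+T_1$, pass to the product law, and replace $T_1^*$ by $Y_1^*$. This gives
$$\mathbb E[W\Delta(0)]=\mathbb E^*\big[W\Delta_b(T_{0,a}+Y_1^*)\big]+O(\beta(g)+\delta K_g),$$
where $(W,T_{0,a})$, $Y_1^*$ and $\Delta_b$ are independent under $\mathbb E^*$.

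After rescaling by $\sigma_{a,b}$, the functions $\Delta_b(y+\cdot)$ are uniformly bounded and uniformly Lipschitz. By (G), as $\delta\to0$,
$$\left|\int\Delta_b(y+s)\,\mu_{a,b}(ds)\right|\le\|\gamma_{a,b}(\cdot-\pi/\delta)-\gamma_{a,b}\|_1+o(1)\le\frac{\pi}{100}+o(1),$$
uniformly in $y$, $a$ and $h$. Since $|W|\le2$, it suffices to choose $g$ large and then $\delta$ small. ∎

**Proof of Theorem 2.1.** Let $\mathcal A=\bigcap_nL^\infty(\mathcal G_n)$. Its unit ball is weak-$*$ compact and metrizable. Mollifying an element of this ball in $x$ produces a tail function. So there is a sequence of tail functions $h^{(j)}$ which is weak-$*$ dense in the ball.

Put $\mathbf h=(h^{(j)})_{j\ge1}$. The group of periods of $\mathbf h$ is a translation invariant functional. So it equals a fixed closed subgroup $\Gamma\subset\mathbb R$ almost surely.

*Step 1: $\Gamma\ne\{0\}$.* Suppose that $\Gamma=\{0\}$. Let $L=100/\delta$, and let $\tau_s$ denote translation by $s$. The support of the law of $\mathbf h$ contains a function with no non-zero period. By compactness of $[1,L]$, this function has an open neighbourhood $\mathcal U$ with $\tau_s\mathcal U\cap\mathcal U=\varnothing$ for $1\le s\le L$.

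The random open set $D=\{x:\tau_x\mathbf h\in\mathcal U\}$ is non-empty with positive probability, and hence almost surely. No two of its points are at a distance in $[1,L]$. So $D$ consists of clusters of diameter at most $1$, separated by gaps of length at least $L$.

The function $h(x)=\exp(i\delta\operatorname{dist}(x,D))$ is a $\delta$-Lipschitz tail function. It satisfies $h(x+\pi/\delta)=-h(x)$, unless $[x,x+\pi/\delta]$ meets the convex hull of a cluster or the midpoint of a gap. For $x\in[0,L]$, at most two clusters and two midpoints are involved. So the exceptional $x$ have measure at most $4\pi/\delta+2<0.15L$. Therefore
$$\frac1L\int_0^L\mathbb E|h(x+\pi/\delta)-h(x)|^2\,dx\ge4\cdot0.85,$$
which contradicts Lemma 2.2.

*Step 2: identification of $H$.* By density, every element of $\mathcal A$ is $\Gamma$-periodic in $x$. If $\xi\in H$, then by (2.1) the function $\overline{U_0}e^{i\xi x}=\overline{U_n}e^{i\xi(x+S_n)}$ belongs to $\mathcal A$. So $\xi\Gamma\subset2\pi\mathbb Z$. In particular $H=\{0\}$ if $\Gamma=\mathbb R$.

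Suppose that $\Gamma=t\mathbb Z$ with $t>0$, and let $\xi\in\frac{2\pi}t\mathbb Z$. Let $v_n$ be the Fourier coefficient of $h^{(j)}_n$ at $\xi$. It is $\mathcal F_n^\infty$-measurable, and $v_0=v_ne^{i\xi S_n}$. So $|v_0|$ is constant. If it is not zero, then $U_n=\overline{v_n}/|v_0|$ satisfies (2.1), and $\xi\in H$.

The frequencies obtained in this way, as $j$ varies, generate $\frac{2\pi}t\mathbb Z$. Otherwise $\mathbf h$ would have a smaller period. Hence $H=\frac{2\pi}t\mathbb Z$.

*Step 3: convergence.* The numbers $d_n(W,\phi)$ decrease. Take functions which nearly attain the suprema, normalized so that the integrals are non-negative. Any weak-$*$ cluster point $h$ lies in $\mathcal A$ and satisfies
$$\lim_n d_n(W,\phi)=\int\mathbb E[W\phi(x)h(\cdot,x)]\,dx.$$
The right side vanishes, since $h$ is $\Gamma$-periodic and $\phi^{[t]}=0$. ∎

### 2.4 Notes and references

The term co-range comes from [DS], where this group is computed from structure constants. These rely on the Markov property.

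The duality in Step 3 goes back to Derriennic [De]. For stationary increments, tail $\sigma$-fields of sums and loss of memory were studied by Berbee [Be] and by Berbee and den Hollander [BdH]. For independent non-stationary increments, the translation action on $\mathcal A$ is the flow of Connes and Woods [CW]. The set $D$ is a cross-section in the manner of Ambrose [Am].

## 3. The local limit theorem for long intervals

*We prove the LLT for wide test functions. No arithmetic condition is needed at this scale.*

### 3.1 Main results

**Theorem 3.1.** *Fix $r\ge0$. Let $W$ be $\mathcal F_0^{a+r}$-measurable and $W'$ be $\mathcal F_b^\infty$-measurable, with $|W|,|W'|\le1$. Put*
$$\Delta(z)=\mathbb E[WW'\kappa_w(z-S_{a,b})]-\mathbb E[W]\,\mathbb E[W']\,\gamma_{a,b}(z).$$
*Then*
$$\lim_{w\to\infty}\ \limsup_{\sigma_{a,b}\to\infty}\ \sup_{W,W'}\|\Delta\|_1=0.$$
*Under (Ψ) the same holds for $\sigma_{a,b}\|\Delta\|_\infty$.*

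**Corollary 3.2.** *Assume (Ψ), and let $I$ denote an interval.*

*(a) $\mathbb P(S_{a,b}\in I)\le C(1+|I|)/(1+\sigma_{a,b})$ for all blocks and intervals.*

*(b) $\mathbb P(S_{a,b}\in I)=\int_I\gamma_{a,b}+o(|I|/\sigma_{a,b})$ when $|I|\to\infty$ and $\sigma_{a,b}\to\infty$.*

*(c) There is $\ell_0$ such that $\mathbb P(|S_{a,b}-\mathbb ES_{a,b}|\le\ell_0)\ge c/(1+\sigma_{a,b})$ for all blocks.*

### 3.2 Proofs

For $0<\eta<1$ define $R=R(\eta)>0$ by $e^{-R^2/2}=\eta/2$.

**Lemma 3.3.** *There is $\delta_\eta>0$ such that $|\hat\mu_{a,b}(\xi)|\le\eta$ whenever $R/\sigma_{a,b}\le|\xi|\le\delta_\eta$.*

*Proof.* Consider frequencies $\xi\to0$ and blocks with $|\xi|\sigma_{a,b}\ge R$. Let $m\le b$ be the first index with $|\xi|\sigma_{a,m}\ge R$. Then $|\xi|\sigma_{a,m}\to R$. Apply Lemma 1.1 to $[a,m)$ and $[m,b)$, with $g\to\infty$ and $g\xi\to0$. We obtain $|\hat\mu_{a,b}(\xi)|\le|\hat\mu_{a,m}(\xi)|+o(1)$. The right side tends to $\eta/2$ by (G). ∎

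For a positive measure $\mu$ of mass at most one, put $q_w(\mu)=\sup_x\mu([x,x+w])/w$. With absolute constants,
$$q_w(\mu)\le C\int_{-1/w}^{1/w}|\hat\mu|,\qquad\int_{-1/w}^{1/w}|\hat\mu|^2\le Cq_w(\mu).\tag{3.1}$$
The first bound is Esseen's inequality [Pe, Ch. III]. For the second, let $\rho$ be the centered normal density of variance $w^2$. Use Plancherel's theorem and $\|\mu*\rho\|_2^2\le\|\mu*\rho\|_\infty\le Cq_w(\mu)$.

Suppose $\nu_1,\nu_2$ are two such measures with $q_w(\nu_i)\le q$, and $1/w\le\delta_\eta$. By (3.1) and Lemma 3.3,
$$\int_{R/\sigma_{a,b}\le|\xi|\le1/w}|\hat\nu_1\hat\nu_2\hat\mu_{a,b}|\le C\eta q.\tag{3.2}$$

**Lemma 3.4.** *There is an absolute constant $B$ with the following property. For every $\varepsilon>0$ and all large $w$, every $\mu_{a,b}$ dominates a positive measure $\mu'_{a,b}$ with*
$$\mu'_{a,b}(\mathbb R)\ge1-\varepsilon,\qquad q_w(\mu'_{a,b})\le B/\sigma_{a,b}.$$
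*Under (Ψ) this also holds with $\varepsilon=0$.*

*Proof.* Let $C_0\ge1$ be the absolute constant in (3.3) below. Put $\eta=1/(2C_0)$ and $B=2C_0R(\eta)$. We may assume that $\varepsilon\le1/6$. Choose $g$ with $5\beta(g)\le\varepsilon/4$. Take $w$ so large that:

- $1/w\le\delta_\eta$ and $(8K_g/w)^2\le\varepsilon/4$;
- every block with standard deviation $\sigma>w$ can be cut into four blocks with standard deviations at least $\sigma/3$.

We use induction on $b-a$. Write $\sigma=\sigma_{a,b}$. If $\sigma\le w$, then $\mu'_{a,b}=\mu_{a,b}$ works, since $q_w\le1/w$.

Otherwise cut the block into four. Let $\mu_1,\ldots,\mu_4$ be the laws of the four sums, and let $\mu_j'\le\mu_j$ be given by the induction hypothesis. In $\mu^*=\mu_1*\mu_2*\mu_3*\mu_4$ substitute $\mu_j=\mu_j'+(\mu_j-\mu_j')$ for $j\le3$, and expand. Let $\nu$ be the sum of the terms which contain at least two factors $\mu_j'$. The discarded mass is at most $3\varepsilon^2\le\varepsilon/2$.

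The measure $\nu$ is dominated by the sum of the three measures $\mu_i'*\mu_j'*\mu_l*\mu_4$ with $\{i,j,l\}=\{1,2,3\}$ and $i<j$. Apply the first bound in (3.1) to each of them. Estimate the integrand by one for $|\xi|\le3R/\sigma$, and use (3.2) elsewhere. This gives
$$q_w(\nu)\le C(R+\eta B)/\sigma.$$

By Lemma 1.1 we can couple $S=S_{a,b}$ with $S^*=\sum Y_j^*$, which has law $\mu^*$, so that
$$\mathbb P(|S-S^*|>w)\le5\beta(g)+(8K_g/w)^2\le\varepsilon/2.$$
Define
$$\mu'_{a,b}(A)=\mathbb E\Big[1_A(S)\,1_{\{|S-S^*|\le w\}}\,\frac{d\nu}{d\mu^*}(S^*)\Big].$$
This measure is dominated by $\mu_{a,b}$ and has mass at least $1-\varepsilon$. Also $\mu'_{a,b}([x,x+w])\le\nu([x-w,x+2w])$. Hence
$$q_w(\mu'_{a,b})\le C_0(R+\eta B)/\sigma=B/\sigma.\tag{3.3}$$

Under (Ψ), choose instead $g$ with $(1+\psi(g))^5\le2$, and $w\ge8K_g$. Nothing is discarded, so $\nu=\mu^*$. Lemma 1.1 gives $\mu_{a,b}([x,x+w])\le2\nu([x-w,x+2w])$, and (3.3) follows as before. ∎

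**Proof of Theorem 3.1.** Write $\sigma=\sigma_{a,b}$ and $\gamma=\gamma_{a,b}$. Cut $[a+r,b)$ into three blocks of variances $\sim\sigma^2/3$. Let $\mu_1,\mu_2,\mu_3$ be the laws of their sums, and $s_3$ the standard deviation of the third.

*Step 1: decoupling.* In $\mathbb E[WW'\kappa_w(z-S_{a,b})]$, replace $S_{a,b}$ by $\sum T_j$, pass to the product law, and replace $\sum T_j^*$ by $\sum Y_j^*$. The result is
$$\mathbb E[W]\,\mathbb E[W']\,(\kappa_w*\mu_1*\mu_2*\mu_3)(z).$$
Since $\|\kappa_w(\cdot-s)-\kappa_w\|_1\le C|s|/w$, the error in $L^1$ is at most $C\big(\beta(g)+(K_g+Kr)/w\big)$.

Under (Ψ), put $e_w(x)=w^{-1}(1+x^2/w^2)^{-1}$. For $|s|\le w$,
$$\kappa_w\le Ce_w,\qquad|\kappa_w(\cdot-s)-\kappa_w|\le C\frac{|s|}we_w,\qquad\|e_w*\mu\|_\infty\le Cq_w(\mu).$$
For large $w$, Lemma 3.4 gives $q_w\le C/\sigma$ for the laws of $S_{a,b}$ and $\sum Y_j^*$. The same then holds for $\sum T_j$ and $\sum T_j^*$, which lie within distance $w$ of them. So the error in $L^\infty$ is at most $C\big(\psi(g)+(K_g+Kr)/w\big)/\sigma$.

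Both errors become negligible if we choose $g$ large and then $w$ large.

*Step 2: independent blocks.* Fix $\eta$ and $\varepsilon$, with $\varepsilon=0$ under (Ψ). Put $p=\kappa_w*\mu_1'*\mu_2'*\mu_3$, with $\mu_j'$ from Lemma 3.4. Its $L^1$ distance from $\kappa_w*\mu_1*\mu_2*\mu_3$ is at most $2\varepsilon$.

On $|\xi|\le R/s_3$ we have $|\hat p-\hat\gamma|\le2\varepsilon+o(1)$ as $\sigma\to\infty$, by (G). On the complement, $\int|\hat p|\le C\eta/\sigma$ by (3.2), and $\int|\hat\gamma|\le C\eta/\sigma$. So for all large $w$,
$$\limsup_{\sigma\to\infty}\sigma\|p-\gamma\|_\infty\le C(\eta+R\varepsilon),$$
with an absolute constant. This is as small as we wish, if we choose $\eta$ and then $\varepsilon$. It proves the assertion under (Ψ).

Finally, $p\ge0$ and $\int p\le1$. Therefore
$$\|p-\gamma\|_1\le2\int(\gamma-p)_+\le2\int\min(\gamma,\|p-\gamma\|_\infty).$$
The right side is small when $\sigma\|p-\gamma\|_\infty$ is small. ∎

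**Proof of Corollary 3.2.** Part (a) follows from Lemma 3.4.

For (b), note that $|1_I-1_I*\kappa_w|\le Cw\sum_{y\in\partial I}e_w(\cdot-y)$. So for large $w$,
$$\mathbb P(S_{a,b}\in I)=\int_I\kappa_w*\mu_{a,b}+O(w/\sigma_{a,b}).$$
Now apply Theorem 3.1.

Part (c) follows from (b) when $\sigma_{a,b}$ is large. It follows from Chebyshev's inequality, after enlarging $\ell_0$, for the remaining blocks. ∎

## 4. The local limit theorem in the mean

*One formula covers the non-lattice, lattice and reducible cases. Only the standing assumptions are used.*

### 4.1 Main results

Let $t$ be as in Theorem 2.1.

**Theorem 4.1.** *Assume (M), (L) and (G). Let $\phi\in L^1(\mathbb R)$, let $W$ be any random variable, and let $W_N$ be $\mathcal F_N^\infty$-measurable, with $|W|,|W_N|\le1$. Then*
$$\int\Big|\mathbb E[WW_N\phi(z-S_N)]-\gamma_N(z)\,\mathbb E[WW_N\phi^{[t]}(z-S_N)]\Big|\,dz\to0.$$

**Corollary 4.2.** *Assume (M), (L) and (G).*

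*(a) $\int\big|\mathbb E\phi(z-S_N)-\gamma_N(z)\int\phi\big|\,dz\to0$ for all $\phi\in L^1$ if and only if $\mathbb Ee^{i\xi S_N}\to0$ for all $\xi\ne0$.*

*(b) The functional is irreducible if and only if, for all $\phi,W,W_N$ as above,*
$$\int\Big|\mathbb E[WW_N\phi(z-S_N)]-\gamma_N(z)\,\mathbb E[W]\,\mathbb E[W_N]\int\phi\Big|\,dz\to0.$$

*(c) If the $f_n$ are integer valued, then $t$ is a positive integer and*
$$\sum_{z\in\mathbb Z}\big|\mathbb P(S_N=z)-t\,\gamma_N(z)\,\mathbb P(S_N\equiv z\bmod t)\big|\to0.$$
*In particular, $\sum_z|\mathbb P(S_N=z)-\gamma_N(z)|\to0$ if and only if $S_N$ is asymptotically uniformly distributed modulo every positive integer.*

### 4.2 Proofs

**Proof of Theorem 4.1.** Let $\mathcal E_N(z)$ be the difference inside the absolute value. Since $\gamma_N^{[t]}\to1$ uniformly, $\|\mathcal E_N\|_1\le3\|\phi\|_1$ for large $N$. So we may assume that $\phi$ is band-limited. By Poisson summation,
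$$\phi^{[t]}(x)=\sum_{\xi\in H}\hat\phi(\xi)e^{i\xi x},$$
and this sum is finite.

For $w>t/2\pi$ we have $\kappa_w^{[t]}=1$. So the band-limited function $\phi^0=\phi-\phi^{[t]}\kappa_w$ satisfies $(\phi^0)^{[t]}=0$. We can write
$$\mathcal E_N(z)=\mathbb E[WW_N\phi^0(z-S_N)]+\sum_{\xi\in H}\hat\phi(\xi)e^{i\xi z}\,\mathcal E_{N,\xi}(z),\tag{4.1}$$
where
$$\mathcal E_{N,\xi}(z)=\mathbb E\big[WW_Ne^{-i\xi S_N}\big(\kappa_w(z-S_N)-\gamma_N(z)\big)\big].$$

The first term in (4.1) has $L^1$ norm at most $d_N(W,\phi^0)$. To see this, use the test functions $h=W_N\theta(x+S_N)$ with $|\theta|\le1$. For fixed $w$, this bound tends to zero by Theorem 2.1.

For $\xi\in H$, (2.1) gives $WW_Ne^{-i\xi S_N}=QW'$, where $Q=WU_0$ and $W'=W_N\overline{U_N}$. Let $Q_r=\mathbb E(Q|\mathcal F_0^r)$. Let $\Delta$ be the function of Theorem 3.1 for the block $[0,N)$ and the weights $Q_r,W'$. Then
$$|\mathcal E_{N,\xi}(z)|\le\mathbb E\big[|Q-Q_r|\,\kappa_w(z-S_N)\big]+|\Delta(z)|+\gamma_N(z)\big(\|Q-Q_r\|_1+2\beta(N-r)\big).\tag{4.2}$$
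So $\|\mathcal E_{N,\xi}\|_1\le2\|Q-Q_r\|_1+\|\Delta\|_1+2\beta(N-r)$. Let $N\to\infty$, then $w\to\infty$, and then $r\to\infty$. ∎

**Proof of Corollary 4.2.** (a) For band-limited $\phi$,
$$\mathbb E\phi^{[t]}(z-S_N)-\int\phi=\sum_{\xi\in H\setminus\{0\}}\hat\phi(\xi)e^{i\xi z}\,\mathbb Ee^{-i\xi S_N}.$$
This gives sufficiency, by density. For necessity, take Fourier transforms in $z$.

(b) If $t=0$, use Theorem 4.1 and the fact that $\mathbb E[WW_N]-\mathbb E[W]\mathbb E[W_N]\to0$. If $0\ne\xi\in H$, take $W=\overline{U_0}$ and $W_N=U_N$. The Fourier transform at $\xi$ of the difference then tends to $\hat\phi(\xi)$, which need not vanish.

(c) Here $2\pi\in H$, so $t$ is a positive integer. Apply Theorem 4.1 to $\phi=1_{[0,1)}$, and use $\|\gamma_N'\|_1\to0$. ∎

## 5. The pointwise local limit theorem

*Under (Ψ) the error term is uniformly small, except at times when the centered sums escape to infinity.*

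### 5.1 Main results

A set $\mathcal N\subset\mathbb N$ is **transient** if it is finite, or if $|S_N-\mathbb ES_N|\to\infty$ almost surely as $N\to\infty$ in $\mathcal N$.

**Theorem 5.1.** *Assume (Ψ). There is a transient set $\mathcal N$ such that for every $\phi\in C_c(\mathbb R)$,*
$$\sqrt{V_N}\,\sup_{z\in\mathbb R}\Big|\mathbb E\phi(z-S_N)-\gamma_N(z)\,\mathbb E\phi^{[t]}(z-S_N)\Big|\to0\qquad(N\to\infty,\ N\notin\mathcal N).$$

For example, suppose that $\mathbb Ee^{i\xi S_N}\to0$ for all $\xi\ne0$, as happens in the irreducible case. If $(z_N-\mathbb ES_N)/\sigma_N\to z$, then outside $\mathcal N$
$$\mathbb P\big(S_N-z_N\in(a,b)\big)\sim\frac{e^{-z^2/2}}{\sqrt{2\pi V_N}}\,(b-a).$$

The next result shows that transient sets are small.

**Proposition 5.2.** *Assume (Ψ). The set $\mathbb N$ is not transient. If $1+V_{M,N}\asymp1+N-M$, then every transient set $\mathcal N$ satisfies*
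$$\sum_{k:\ \lfloor k^p\rfloor\in\mathcal N}\frac1k<\infty\qquad\text{for }1\le p\le2.$$
*In particular $\mathcal N$ has density zero.*

The Markov property removes the exceptional set, in agreement with [DS].

**Proposition 5.3.** *Assume (Ψ). If $X$ is a Markov chain and $f_n=f_n(X_n,X_{n+1})$, then Theorem 5.1 holds with $\mathcal N=\varnothing$.*

### 5.2 Proofs

For $A\subset\mathbb N$ put
$$p_\ell(A)=\mathbb P(|S_N|\le\ell\text{ for some }N\in A).$$
This is subadditive in $A$. A set $\mathcal N$ is transient if and only if $p_\ell(\mathcal N\cap[n,\infty))\to0$ for every $\ell$.

For finitely supported weights $\nu_N\ge0$, put $|\nu|=\sum\nu_N$ and
$$\mathcal J(\nu)=\sum_{M\le N}\nu_M\nu_N\,\frac{1+\sigma_N}{1+\sigma_{M,N}}.$$

**Lemma 5.4.** *For all points $z_N$ and all measurable $\rho$,*
$$\mathbb E\Big(\sum_N\nu_N(1+\sigma_N)\,|\rho(z_N-S_N)|\Big)^2\le C\|\rho\|_*^2\,\mathcal J(\nu).$$

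*Proof.* Let $M\le N$, and let $I,J$ be unit intervals. If $S_M\in I$ and $S_N\in J$, then $S_{M,N}\in J-I$. Lemma 1.1 and Corollary 3.2(a) give
$$\mathbb P(S_M\in I,\ S_N\in J)\le\frac{C}{(1+\sigma_M)(1+\sigma_{M,N})}.$$
Expand the square and sum over unit intervals. ∎

**Lemma 5.5.** *For every $\ell$ and every finite set $A$, there are weights $\nu$ supported in $A$ with $p_\ell(A)\le|\nu|$ and $\mathcal J(\nu)\le C_\ell|\nu|$.*

*Proof.* Let $\tau=\min\{N\in A:|T_{0,N}|\le\ell+K\}$ and $\nu_M=\mathbb P(\tau=M)$. Then $p_\ell(A)\le|\nu|$, and $\{\tau=M\}\in\mathcal F_0^M$.

Fix $g$ with $\psi(g)\le1/2$. By Corollary 3.2(c), for $M\le N$,
$$\mathbb P\big(\tau=M,\ |T_{M+g,N}|\le\ell_0+K_g\big)\ge\frac{c\,\nu_M}{1+\sigma_{M,N}}.$$
For fixed $N$ these events are disjoint, and each implies that $|S_N|\le\ell+\ell_0+4K_g$. Corollary 3.2(a) therefore gives
$$\sum_{M\le N}\frac{\nu_M}{1+\sigma_{M,N}}\le\frac{C_\ell}{1+\sigma_N}.$$
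Multiply by $\nu_N(1+\sigma_N)$ and sum over $N$. ∎

**Proof of Theorem 5.1.** First let $\phi$ be band-limited. We use (4.1) and (4.2) with $W=W_N=1$, so that $Q=U_0$. Fix $\varepsilon>0$ and $\ell$.

*Step 1: for fixed $w$, the following set is transient:*
$$\mathcal B=\Big\{N:(1+\sigma_N)\sup_z|\mathbb E\phi^0(z-S_N)|>\varepsilon\Big\}.$$

Let $A\subset\mathcal B\cap[n,\infty)$ be finite, and take $\nu$ from Lemma 5.5. For $N\in A$ choose $z_N$ and $|\theta_N|=1$ with $\theta_N(1+\sigma_N)\mathbb E\phi^0(z_N-S_N)>\varepsilon$. Choose a Schwartz function $\rho$ with $\phi^0*\rho=\phi^0$, and put
$$h(\omega,x)=\sum_N\nu_N(1+\sigma_N)\,\theta_N\,\rho(z_N-x-S_N).$$
This function is $\mathcal G_n$-measurable. By Lemmas 5.4 and 5.5, $\mathbb E|h(\cdot,x)|^2\le C|\nu|$ for all $x$. Splitting according to whether $|h|\le\lambda$, we get
$$\varepsilon|\nu|\le\int\phi^0(x)\,\mathbb Eh(\cdot,x)\,dx\le\lambda\,d_n(1,\phi^0)+\frac{C|\nu|}{\lambda}.$$
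Take $\lambda=2C/\varepsilon$. Then $p_\ell(A)\le|\nu|\le4C\varepsilon^{-2}d_n(1,\phi^0)$, with $C$ independent of $A$ and $n$. This tends to zero by Theorem 2.1.

*Step 2: the frequencies in $H$.* For $\xi\in H$ let
$$\mathcal B_\xi=\Big\{N:(1+\sigma_N)\sup_z\mathbb E\big[|Q-Q_r|\,\kappa_w(z-S_N)\big]>\varepsilon\Big\}.$$
Let $A\subset\mathcal B_\xi$ be finite, and take $\nu$ from Lemma 5.5. The Cauchy–Schwarz inequality and Lemma 5.4 give $\varepsilon|\nu|\le C_\ell\|Q-Q_r\|_2\sqrt{|\nu|}$. The constant does not depend on $w\ge1$, since $\sup_{w\ge1}\|\kappa_w\|_*<\infty$. Hence
$$p_\ell(\mathcal B_\xi)\le C_\ell\,\varepsilon^{-2}\|Q-Q_r\|_2^2.$$

Only finitely many $\xi$ occur in (4.1). Choose $r$ so large that $\sum_\xi p_\ell(\mathcal B_\xi)$ is as small as we like, whatever $w$ is, and $\|Q-Q_r\|_1\le\varepsilon$ for each $\xi$. Then choose $w$, by Theorem 3.1, so that $\sigma_N\|\Delta\|_\infty\le\varepsilon$ for large $N$.

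By (4.1) and (4.2), $\sigma_N\|\mathcal E_N\|_\infty\le C_\phi\varepsilon$ for all large $N$ outside $\mathcal B\cup\bigcup_\xi\mathcal B_\xi$. Here $C_\phi$ depends only on $\phi$ and $t$. Since $\ell$ is arbitrary, the set $\{N:\sigma_N\|\mathcal E_N\|_\infty>C_\phi\varepsilon\}$ is transient.

*Step 3: one set for all test functions.* By Corollary 3.2(a), $\sigma_N\|\mathcal E_N\|_\infty\le C\|\phi\|_*$ for every $\phi$. Every $\phi\in C_c(\mathbb R)$ is the limit in $\|\cdot\|_*$ of the band-limited functions $\phi*\kappa_w$ as $w\to0$. By separability, it is enough to treat a countable family of band-limited functions.

Enumerate as $\mathcal M_1,\mathcal M_2,\ldots$ the transient sets from Step 2, for these functions and for $\varepsilon=1,\frac12,\frac13,\ldots$. Choose $n_j$ with $p_j(\mathcal M_j\cap[n_j,\infty))\le2^{-j}$, and put
$$\mathcal N=\bigcup_j\big(\mathcal M_j\cap[n_j,\infty)\big).$$
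For $J\ge\ell$ we have $\limsup_np_\ell(\mathcal N\cap[n,\infty))\le2^{-J}$. So $\mathcal N$ is transient, and it contains all but finitely many points of each $\mathcal M_j$. ∎

**Proof of Proposition 5.2.** The tail events $\{\limsup S_N=\infty\}$ and $\{\liminf S_N=-\infty\}$ have probability at least $1/2$ by (G), and hence probability one. Since $|f_n|\le K$, it follows that $|S_N|\le K$ infinitely often.

Now let $N_k=\lfloor k^p\rfloor$ with $1\le p\le2$, and suppose that the series diverges. For any $n$ we can then find a finite set $A\subset\mathcal N\cap[n,\infty)$ of times $N_k$ such that the weights $\nu_{N_k}=1/k$ on $A$ satisfy $|\nu|\ge1$.

We have $1+N_k-N_j\ge(k-j)k^{p-1}$. So the ratio $(1+\sigma_{N_k})/(1+\sigma_{N_j,N_k})$ is at most $C\sqrt{k/(k-j)}$ for $j<k$, and at most $Ck^{p/2}\le Ck$ for $j=k$. Treating $j\le k/2$ and $j>k/2$ separately gives
$$\mathcal J(\nu)\le C|\nu|(|\nu|+1)\le C|\nu|^2.$$
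The variable $\zeta=\sum\nu_N(1+\sigma_N)1_{\{|S_N|\le\ell_0\}}$ has $\mathbb E\zeta\ge c|\nu|$ by Corollary 3.2(c), and $\mathbb E\zeta^2\le C|\nu|^2$ by Lemma 5.4. So $p_{\ell_0}(A)\ge(\mathbb E\zeta)^2/\mathbb E\zeta^2\ge c$. This contradicts transience. ∎

**Proof of Proposition 5.3.** It is enough to show that $\mathcal B$ is finite, and that $\mathcal B_\xi$ is finite once $r$ is large, whatever $w\ge1$ is.

Choose $n=n(N)$ with $V_n\sim V_{n,N}\sim V_N/2$. By $\psi$-mixing and Corollary 3.2(a), almost surely, for all $y$,
$$\mathbb E\big(|\rho(y-S_{n,N})|\,\big|\,\mathcal F_0^{n+1}\big)\le\frac{C\|\rho\|_*}{\sigma_N},\qquad\mathbb E\big(|\rho(y-S_n)|\,\big|\,\mathcal F_n^\infty\big)\le\frac{C\|\rho\|_*}{\sigma_N}.\tag{5.1}$$

Let $\rho$ be as in Step 1, and put $h(X_n,y)=\mathbb E(\rho(z-y-S_{n,N})|X_n)$. By the Markov property,
$$\mathbb E\phi^0(z-S_N)=\int\phi^0(x)\,\mathbb Eh(X_n,x+S_n)\,dx.$$
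By (5.1) this is at most $Cd_n(1,\phi^0)/\sigma_N$ in modulus. So $\mathcal B$ is finite.

Next, $Q_{n+1}=e^{-i\xi S_n}\mathbb E(U_n|X_n)$. So $|Q-Q_{n+1}|=|U_n-\mathbb E(U_n|X_n)|$ is $\mathcal F_n^\infty$-measurable, while $|Q_{n+1}-Q_r|$ is $\mathcal F_0^{n+1}$-measurable. The two bounds in (5.1) give
$$\sigma_N\,\mathbb E\big[|Q-Q_r|\,\kappa_w(z-S_N)\big]\le C\big(\|Q-Q_{n+1}\|_1+\|Q_{n+1}-Q_r\|_1\big).$$
The right side tends to $C\|Q-Q_r\|_1$, which is small for large $r$. ∎

### 5.3 Notes and references

The form $\mathcal J$ is an energy for the Martin kernel. Lemma 5.5 adapts the first-entrance argument which Benjamini, Pemantle and Peres [BPP] use for Markov chains.

## 6. An example with exceptional times

*We show that the exceptional set cannot be removed, and that the exponent $2$ in Proposition 5.2 is optimal.*

### 6.1 Main result

**Theorem 6.1.** *For every $p>2$ there is a $\psi$-mixing process $X_n\in\{0,1\}$ such that the functional $f_n=X_n$ has $t=1$, $1+V_{M,N}\asymp1+N-M$, $V_N\sim N/4$, and*
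$$\mathbb P\big(S_N=\lfloor N/2\rfloor\big)\ge1.4\,\gamma_N(\lfloor N/2\rfloor)\sim\frac{1.4}{\sqrt{2\pi V_N}}$$
*for all large $N$ of the form $\lfloor k^p\rfloor$. If $p>4$, one can arrange that $\psi(g)=O(2^{-g})$.*

### 6.2 Proof

We perturb fair coin tossing, with law $\mathbb P_0$, by a bounded density. The density favours one parity of $S_N$ inside a narrow window. Averaging over a gap hides this preference.

Let $\chi$ be the convolution of $(\sin(x/2)/(x/2))^2$ with $(1+x^2)^{-1}$, normalized by $\chi(0)=1$. Its Fourier transform is non-negative and supported in $[-1,1]$. Also $0<\chi\le1$ and $|\chi'|\le\chi$. Consequently $\sum_{s\in\mathbb Z}\chi(s/w)\le Cw$ for $w\ge1$.

Fix $0<\eta<p/2-1$, with $\eta>1$ if $p>4$. For $k\ge k_0$, where $k_0$ is large, put
$$N_k=\lfloor k^p\rfloor,\qquad m_k=\lfloor N_k/2\rfloor,\qquad w_k=k^\eta,\qquad\chi_k=\chi\Big(\frac{S_{N_k}-m_k}{w_k}\Big),$$
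$$F_k=\chi_k\prod_{k_0\le j<k}(1-\chi_j),\qquad h=\sum_{k\ge k_0}(-1)^{S_{N_k}-m_k}F_k.$$
Then $\sum F_k\le1$, so $|h|\le1$. Define $d\mathbb P=c_0(1+h/2)\,d\mathbb P_0$, where $c_0$ is the normalizing constant. Since $|\mathbb E_0h|\le C\sum_{k\ge k_0}k^{\eta-p/2}$, the constant $c_0$ tends to $1$ as $k_0\to\infty$.

*Step 1: variance and period.* The density is bounded away from zero and infinity, so $V_{M,N}\asymp N-M$. It is also a limit in $L^2(\mathbb P_0)$ of functions of finitely many coordinates. Hence $\mathbb ES_N=N/2+o(\sqrt N)$ and $V_N\sim N/4$. In particular $\gamma_{N_k}(m_k)\sim\mathbb P_0(S_{N_k}=m_k)$.

The co-range depends only on the measure class, so we may compute it under $\mathbb P_0$. If $\xi\in H$, then
$$|\mathbb E_0U_a|=|\cos(\xi/2)|\,|\mathbb E_0U_{a+1}|,\qquad \mathbb E_0(U_0|\mathcal F_0^a)=e^{-i\xi S_a}\,\mathbb E_0U_a.$$
For $\xi\notin2\pi\mathbb Z$ this forces $U_0=0$, which is impossible. So $t=1$.

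*Step 2: failure of the LLT.* On $\{S_{N_k}=m_k\}$ we have $\chi_k=1$, and hence $h\ge1-2\sum_{j<k}\chi_j$. The standard bounds for binomial probabilities give
$$\sum_{k_0\le j<k}\mathbb E_0(\chi_j\,|\,S_{N_k}=m_k)\le C\sum_{k_0\le j<k}w_j\sqrt{\frac{N_k}{N_j(N_k-N_j)}}\le C\sum_{k_0\le j<k}j^{\eta-p/2}\sqrt{\frac k{k-j}}.$$
The last sum is at most $Ck_0^{\eta+1-p/2}$. So for large $k_0$,
$$\mathbb P(S_{N_k}=m_k)\ge1.45\,\mathbb P_0(S_{N_k}=m_k)\qquad\text{for all }k\ge k_0.$$

*Step 3: mixing.* Fix a gap $J=[n,n+g)$, and average $h$ under $\mathbb P_0$ over the coordinates in $J$. The terms with $N_k\le n+g$ give a function $h^-$ of $(X_i)_{i<n}$, with $|h^-|\le1$. For fixed coordinates outside $J$, the remaining terms give
$$h^+=2^{-g}\sum_{x\in\{0,1\}^J}(-1)^{\sum x_i}\,\Phi(x),\qquad\Phi=\sum_{N_k>n+g}\pm F_k,$$
where the signs do not depend on $x$. The formula for $\Phi$ makes sense for $x\in\mathbb R^J$, and $|\Phi|\le1$ there.

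Let $i=n+g-1$. Only the $\chi_j$ with $N_j\ge n+g$ depend on $x_i$, and such $j$ satisfy $j\ge g^{1/p}$. Moreover
$$\Big|\frac{\partial\Phi}{\partial\chi_j}\Big|\le2\prod_{l<j}(1-\chi_l),\qquad|\partial_i\chi_j|\le\frac{\chi_j}{w_j}.$$
So $|\partial_i\Phi|\le2g^{-\eta/p}\sum_jF_j\le2g^{-\eta/p}$. Therefore $|h^+|\le g^{-\eta/p}$.

If $p>4$, choose $k_0$ so that $\sum_{j\ge k_0}1/w_j\le1$. Each partial sum of $\Phi$ is then bounded by one and has exponential type at most one in each variable. Bernstein's inequality bounds its mixed derivative in all $g$ variables by one. Therefore $|h^+|\le2^{-g}$.

The joint law of $(X_i)_{i<n}$ and $(X_i)_{i\ge n+g}$ has density $c_0(1+h^-/2+h^+/2)$ with respect to coin tossing. Since $1+h^-/2\ge1/2$, this law lies within a factor $1\pm\|h^+\|_\infty$ of a product measure. So $\psi(g)=O(g^{-\eta/p})$, and $\psi(g)=O(2^{-g})$ if $p>4$. ∎
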